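\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\title{Riesz transforms outside a rough obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the homogeneous Sobolev norms generated by the Dirichlet Laplacian on an open set $\Omega\subset\R^d$, $d\geq2$, with their Euclidean counterparts. With no hypothesis on $\Omega$, we prove that the Riesz transform of order $s$ is bounded on $L^p$ if and only if a Hardy inequality holds, with a weight given by a negative moment of the Brownian exit time. We also identify the critical value of $s$. Outside an obstacle satisfying a capacity density condition we find the exact range, including endpoints. In particular, the equivalence theorem of Killip, Visan, and Zhang for smooth convex obstacles holds for all Lipschitz obstacles when $d\leq3$ and for all $C^1$ obstacles in every dimension. In the plane it extends to the endpoint $s=2/p$, as predicted by Jiang, Shen, Yang, and Zhang.
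\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a non-empty open subset of $\R^d$, $d\geq2$. We write $H=-\Delta$ for the Laplacian on $\R^d$ and $L$ for the Dirichlet Laplacian on $\Omega$, that is, the operator associated with the form $\int|\nabla f|^2$ on $H^1_0(\Omega)$. Functions on $\Omega$ are always extended by zero, and $\D_p$ denotes the domain of $L$ in $L^p(\Omega)$. For $1<p<\infty$ and $0<s<2$ we study the following two statements:
\begin{align}
\|H^{s/2}f\|_p&\sim\|L^{s/2}f\|_p\quad\text{for all }f\in C_c^\infty(\Omega),\tag{E}\label{E}\\
\|H^{s/2}u\|_p&\lesssim\|L^{s/2}u\|_p\quad\text{for all }u\in\D_p.\tag{R}\label{R}
\end{align}
The first says that the completions $\dot H^{s,p}_{00}(\Omega)$ and $\dot H^{s,p}_D(\Omega)$ of $C_c^\infty(\Omega)$ in the two norms coincide. This is what makes the Euclidean product and chain rules available for $L$. In the second, $H^{s/2}u$ is taken in the sense of distributions. It says that the Riesz transform $H^{s/2}L^{-s/2}$ is bounded on $L^p$.

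Killip, Visan, and Zhang \cite{KVZ} proved \eqref{E} and \eqref{R} outside a smooth convex obstacle, for $d\geq3$ and $s<\min\{1+\frac1p,\frac dp\}$. They also showed that this range is sharp for \eqref{R}. The strongest extension known to us for general $s$ is due to Jiang, Shen, Yang, and Zhang \cite{JSYZ}, who obtain \eqref{E} in the same range for $C^{1,\mathrm{Dini}}$ obstacles and $d\geq2$. They leave open the case $d=2$, $s=\frac2p$, in which they expect \eqref{E} to hold \cite[Remark 1.6]{JSYZ}. Both papers rest on sharp pointwise bounds for the heat kernel near the boundary.

More is known when $s=1$. Then \eqref{R} holds for $p\leq2$ on every open set \cite{DM}, and the obstruction at $p=d$ was found in \cite{HS}. Jiang and Lin \cite{JL} treated Lipschitz and $C^1$ obstacles, also for variable coefficients; see \cite{He} for another approach.

By an \emph{obstacle} we mean a compact set $K$, and we then take $\Omega=\R^d\setminus K$. After rescaling, we always assume $K\subset B(0,1)$. A Lipschitz (or $C^1$) obstacle is the closure of a bounded open set with Lipschitz (or $C^1$) boundary. We call $(s,p)$ \emph{admissible} if
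$$
0<s<\min\{1+\tfrac1p,\tfrac dp\},\qquad\text{or}\qquad d=2\ \text{ and }\ s=\tfrac2p.
$$

\begin{theorem}\label{T:Lip}
Let $K$ be a Lipschitz obstacle, $d\geq2$, $1<p<\infty$, and $0<s<2$.
\begin{enumerate}
\item[(i)] Suppose that $d\leq3$, or $p\leq2$, or $K$ is $C^1$. Then \eqref{R} holds if and only if $(s,p)$ is admissible, and in that case \eqref{E} holds too.
\item[(ii)] If $d\geq4$ and $p>2$, then \eqref{E} and \eqref{R} hold for $s\leq\frac3p$. For each $s>\frac3p$ there is a convex obstacle for which \eqref{R} fails.
\item[(iii)] The equivalence \eqref{E} also holds for $s>1+\frac1p$. If $p\leq2$ or $K$ is $C^1$, then \eqref{E} holds if and only if $(s,p)$ is admissible or $s>1+\frac1p$.
\end{enumerate}
\end{theorem}

The exponent $\frac3p$ is familiar from the work of Jerison and Kenig \cite{JK} on bounded Lipschitz domains. Part (iii) enlarges the range of \eqref{E} even outside a ball. It shows that the negative statements for $s>1+\frac1p$ in \cite[Remark 1.6]{JSYZ} must be understood as statements about \eqref{R}, as in \cite[Proposition 7.1]{KVZ}.

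We deduce Theorem~\ref{T:Lip} from a result which assumes nothing about $\Omega$. Let $X_t$ be Brownian motion with generator $\Delta$, and let $\zeta=\inf\{t>0:X_t\notin\Omega\}$. For $x\in\Omega$ put
$$
v_t(x)=e^{-tL}1(x)=\PP_x(\zeta>t),\qquad W_s(x)=\E_x\,\zeta^{-s/2}=\frac s2\int_0^\infty\frac{1-v_t(x)}{t^{1+s/2}}\,dt.
$$
Let $\sigma_\Omega(p)$ be the supremum of those $s\in[0,2]$ for which
\begin{equation}\label{E:sigma}
t^{-\frac d2}\int_{B(x,\sqrt t)}\bigl[(1-v_\tau)v_t\bigr]^p\,dy\lesssim\Bigl(\frac\tau t\Bigr)^{\frac{sp}2}\quad\text{for all $x\in\R^d$ and $0<\tau\leq t$.}
\end{equation}

\begin{theorem}\label{T:open}
Let $\Omega\subset\R^d$ be any open set, $1<p<\infty$, and $0<s<2$.
\begin{enumerate}
\item[(i)] For all $u\in\D_p$, with constants depending only on $d,p,s$,
$$
\|H^{s/2}u\|_p+\|W_su\|_p\sim\|L^{s/2}u\|_p+\|W_su\|_p.
$$
\item[(ii)] The estimate \eqref{R} holds if and only if $\|W_su\|_p\lesssim\|L^{s/2}u\|_p$ on $\D_p$. When it does, \eqref{E} holds if and only if $\|W_sf\|_p\lesssim\|H^{s/2}f\|_p$ on $C_c^\infty(\Omega)$.
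\item[(iii)] The estimate \eqref{R} holds for $s<\sigma_\Omega(p)$ and fails for $s>\sigma_\Omega(p)$. One always has $\sigma_\Omega(p)\geq\frac2p$, and this bound is attained in every dimension.
\end{enumerate}
\end{theorem}

Part (ii) is an exact criterion, valid also at $s=\sigma_\Omega(p)$. At that value \eqref{R} holds outside a disc in $\R^2$ and fails outside a ball in $\R^3$, so the exponent alone cannot decide it. We have no criterion simpler than (ii) at this endpoint for a general open set. For a large class of obstacles we can decide it explicitly. Write $\delta(x)=\dist(x,\Omega^c)$.

\begin{definition}
An obstacle $K$ is \emph{thick} if there is $c>0$ with $\PP_x(\zeta\leq\delta(x)^2)\geq c$ whenever $0<\delta(x)\leq1$. It is \emph{solid} if $|K\cap B(z,r)|\gtrsim r^d$ for all $z\in\partial K$ and $r\leq1$. We let $\kappa(p)$ be the supremum of those $s\in[0,2]$ for which
\begin{equation}\label{E:kappa}
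t^{-\frac d2}\int_{B(x,\sqrt t)\cap\{\delta<\rho\}}v_t^p\,dy\lesssim\Bigl(\frac\rho{\sqrt t}\Bigr)^{sp}\quad\text{for all $x\in\R^d$ and $0<\rho\leq\sqrt t\leq1$.}
\end{equation}
\end{definition}

Thickness is a probabilistic form of the capacity density condition; every non-degenerate planar continuum has it. Lipschitz obstacles are solid. Solid obstacles are thick, because $\PP_x(X_{\delta(x)^2}\in K)\gtrsim1$.

\begin{theorem}\label{T:thick}
Let $K$ be a thick obstacle, $1<p<\infty$, and $0<s<2$. If $d\geq3$, then \eqref{R} holds if and only if $s<\min\{\kappa(p),\frac dp\}$. If $d=2$, then \eqref{R} holds if and only if $s\leq\frac2p$, and \eqref{E} holds when $s=\frac2p$. If $K$ is solid, then
\begin{equation}\label{E:reverse}
\|L^{s/2}f\|_p\lesssim\|H^{s/2}f\|_p\quad\text{for all }f\in C_c^\infty(\Omega),
\end{equation}
for all $s$ and $p$ as above; in particular, \eqref{R} implies \eqref{E}.
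\end{theorem}

The idea of comparing heat-semigroup square functions, and so reducing \eqref{E} to Hardy inequalities, is taken from \cite{KVZ}. There the weight is $\delta^{-s}$, which is too large for thin boundaries and for the planar endpoint. The main new step is Lemma~\ref{L:tails}, which controls the exit position in an arbitrary open set and leads to the weight $W_s$.

To show that this weight is necessary, we use that $L^{s/2}-H^{s/2}$ has a positive kernel. This positivity appears in \cite{MN}; for Schr\"odinger operators and $s=1$ it was used to prove $L^1$ bounds in \cite{Dz,DZ}. Theorem~\ref{T:open}(iii) is in the spirit of the semigroup criterion of \cite{ACDH}, which relies on two-sided heat kernel bounds that we do not have. First-order Hardy inequalities on arbitrary open sets, with weights built from capacities and exit times, are studied in \cite{Hara}.

Section~\ref{S:pre} collects basic tools. Theorem~\ref{T:open} is proved in Sections~\ref{S:exit} and~\ref{S:Hardy}, except for the sharpness of $\frac2p$. Section~\ref{S:decay} bounds $\kappa(p)$ from below. The positive results for obstacles are proved in Section~\ref{S:equiv} and all negative results in Section~\ref{S:counter}.

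\section{Heat kernels and square functions}\label{S:pre}

Throughout, $q=p'$, $a=s/2$, and $M$ is the Hardy--Littlewood maximal operator. Sums over $\tau$ run over $2^\Z$. We put
$$
P_t=e^{-tH},\qquad Q_t=e^{-tL},\qquad E_t=P_t-Q_t,
$$
and use the same letters for the kernels, with $Q_t(x,y)=0$ outside $\Omega\times\Omega$. The kernels are symmetric and $0\leq Q_t\leq P_t$. By the strong Markov property,
\begin{equation}\label{E:Hunt}
E_t(x,\cdot)=\E_x\bigl[P_{t-\zeta}(X_\zeta,\cdot);\ \zeta<t\bigr]\quad\text{for }x\in\Omega.
\end{equation}
We also have $Q_{2t}(x,y)\lesssim t^{-d/2}v_t(x)$. Taking a geometric mean with $Q_{2t}\leq P_{2t}$ gives
\begin{equation}\label{E:kernel}
Q_{2t}(x,y)\lesssim_\eps v_t(x)^{1-\eps}P_{2t/\eps}(x,y)\quad\text{for }0<\eps<1.
\end{equation}

We quote two consequences of the Gaussian bound, valid on every open set. First, $\|tLQ_t\|_{r\to r}\lesssim1$ for $1\leq r\leq\infty$; see \cite{Ou}. In particular,
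\begin{equation}\label{E:time}
Q_t(1-v_\tau)=v_t-v_{t+\tau}\lesssim\tau/t.
\end{equation}
Second, if $|\lambda^km^{(k)}(\lambda)|\leq1$ for $\lambda>0$ and $0\leq k\leq d+1$, then $\|m(L)\|_{p\to p}\lesssim_{d,p}1$; see \cite{DOS}. By Khintchine's inequality and duality, as in \cite[Theorem 4.3]{KVZ}, this implies
\begin{equation}\label{E:sq}
\|A^au\|_p\sim\Bigl\|\Bigl(\sum_\tau\bigl|\tau^{-a}e^{-j\tau A}(1-e^{-\tau A})u\bigr|^2\Bigr)^{\frac12}\Bigr\|_p,\qquad j=0,1.
\end{equation}
Here either $A=L$ and $u\in\D_p$, or $A=H$ and $u\in L^p(\R^d)$; in the latter case both sides may be infinite.

Recall that $L^au=c_a\int_0^\infty(u-Q_tu)t^{-1-a}\,dt$ on $\D_p$, where $c_a=a/\Gamma(1-a)$. Consequently,
\begin{equation}\label{E:moment}
\|L^au\|_p\lesssim\|u\|_p^{1-a}\|Lu\|_p^a\quad\text{and}\quad\|L^aQ_t\|_{p\to p}\lesssim t^{-a}.
\end{equation}
We introduce two operators with non-negative kernels:
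$$
L^{-a}=\frac1{\Gamma(a)}\int_0^\infty t^{a-1}Q_t\,dt\quad\text{and}\quad D_a=c_a\int_0^\infty t^{-1-a}E_t\,dt.
$$
On non-negative functions they are allowed to take the value $+\infty$.

\begin{lemma}\label{L:basic}
{\rm(a)} For $g\in L^p(\Omega)$, the functions $u_n=\Gamma(a)^{-1}\int_{1/n}^nt^{a-1}Q_tg\,dt$ lie in $\D_p$, and $\|L^au_n\|_p\lesssim\|g\|_p$. The space $L^a\D_p$ is dense in $L^p(\Omega)$. For any weight $w\geq0$, the bound $\|wu\|_p\lesssim\|L^au\|_p$ on $\D_p$ is equivalent to $\|wL^{-a}g\|_p\lesssim\|g\|_p$ for $g\geq0$.

{\rm(b)} For $u\in\D_p$ we have $L^au-H^au=D_au$ as distributions on $\R^d$.

{\rm(c)} If \eqref{R} holds with $(2-s,q)$ in place of $(s,p)$, then \eqref{E:reverse} holds.
\end{lemma}

\begin{proof}
(a) We have $L^au_n=m_n(L)g$ with $m_n(\lambda)=\Gamma(a)^{-1}\int_{\lambda/n}^{n\lambda}t^{a-1}e^{-t}\,dt$. These operators are uniformly bounded on each $L^p$. Since $L$ is injective, they converge strongly to the identity in $L^2$, and hence in $L^p$. This gives the first two claims. Taking $g=L^au$ shows that $|u|\leq L^{-a}|L^au|$ for $u\in\D_p$, which gives one implication in the last claim. The other follows by applying monotone convergence to $u_n$.

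(b) Pair the integral formula for $L^au$ with $\varphi\in C_c^\infty(\R^d)$, pair the one for $H^a\varphi$ with $u$, and subtract. The result is $c_a\int\langle E_tu,\varphi\rangle t^{-1-a}\,dt$. When $u,\varphi\geq0$ this equals $\langle D_au,\varphi\rangle$ by Tonelli's theorem. The general case follows by linearity, since $\D_p=(1+L)^{-1}L^p$ is spanned by its non-negative elements.

(c) For $w\in\D_q$,
$$
|\langle L^af,L^{1-a}w\rangle|=|\langle\Delta f,w\rangle|=|\langle H^af,H^{1-a}w\rangle|\lesssim\|H^af\|_p\|L^{1-a}w\|_q.
$$
Now use the density in (a).
\end{proof}

\section{Exit times and Riesz transforms}\label{S:exit}

For $k>0$ let $G_k$ be the convolution kernel of $(k^2-\Delta)^{-1}$. The asymptotics of Bessel functions give
\begin{equation}\label{E:Bessel}
e^{k|x|}G_k(x)\sim e^{k'|x|}G_{k'}(x)\ \text{ when }k\sim k',\qquad G_k(x)\gtrsim k^{d-2}e^{-2k|x|}.
\end{equation}
Put $\psi_k(x)=\E_xe^{-k^2\zeta}$ for $x\in\R^d$. We use two classical facts; see \cite[Ch.~2]{PS}. First, $\psi_k=G_k*\nu_k$, where
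$$
\nu_k(dz)=k^2\int_{\R^d}\E_y\bigl[e^{-k^2\zeta};\ X_\zeta\in dz\bigr]\,dy
$$
is carried by $\Omega^c$. Second, for a path starting in $\Omega$, the exit point is almost surely regular, so $\psi_k(X_\zeta)=1$ on $\{\zeta<\infty\}$. The formula for $\nu_k$ shows that $\nu_{3k}\leq9\nu_k$, and therefore
\begin{equation}\label{E:nu}
G_k*\nu_{3k}\leq9\psi_k\leq9.
\end{equation}

The next lemma says that weighting by the distance travelled can be traded for a change of time scale. No power of $\psi_k$ is lost, however small $\psi_k$ may be.

\begin{lemma}\label{L:tails}
For $x\in\Omega$ and $k>0$, with constants depending only on $d$,
$$
\E_x\bigl[e^{-4k^2\zeta+k|X_\zeta-x|}\bigr]\lesssim\psi_k(x)\quad\text{and}\quad\E_x\bigl[e^{-4k^2\zeta-k|X_\zeta-x|}\bigr]\gtrsim\psi_{3k}(x).
$$
The integrands are understood to vanish when $\zeta=\infty$.
\end{lemma}

\begin{proof}
Let $\omega_\pm(z)=e^{\pm k|z-x|}$ and $V_\pm=G_{2k}*(\omega_\pm\nu_{3k})$. Note that $\omega_\pm(z)\leq e^{k|z-z'|}\omega_\pm(z')$ for all $z,z'$.

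If $\psi_{3k}(z)=1$, then by \eqref{E:Bessel},
$$
\omega_+(z)\leq\int G_{3k}(z-z')e^{k|z-z'|}\omega_+(z')\,\nu_{3k}(dz')\lesssim V_+(z).
$$
This applies to $z=X_\zeta$. Since $e^{-4k^2t}V_+(X_t)$ is a non-negative supermartingale,
$$
\E_x\bigl[e^{-4k^2\zeta}\omega_+(X_\zeta)\bigr]\lesssim V_+(x)\lesssim G_k*\nu_{3k}(x)\lesssim\psi_k(x),
$$
where we used \eqref{E:Bessel} and \eqref{E:nu}.

The same two estimates give $V_-\lesssim\omega_-\,(G_k*\nu_{3k})\lesssim\omega_-$ everywhere, and $V_-(x)\sim\psi_{3k}(x)$. Moreover, $\Delta V_-=4k^2V_-$ in $\Omega$. Let $\zeta_n\uparrow\zeta$ be the exit times from an exhaustion of $\Omega$ by relatively compact open sets. Then
$$
V_-(x)=\E_x\bigl[e^{-4k^2\zeta_n}V_-(X_{\zeta_n})\bigr]\lesssim\E_x\bigl[e^{-4k^2\zeta_n}\omega_-(X_{\zeta_n})\bigr],
$$
and dominated convergence finishes the proof.
\end{proof}

\begin{proposition}\label{P:pointwise}
For $g,h\geq0$, the following hold pointwise in $\Omega$:
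\begin{align}
\sum_\tau\tau^{-a}E_\tau P_\tau h&\lesssim W_s\,Mh,\label{E:upper}\\
W_s\,L^{-a}g&\lesssim D_aL^{-a}g+Mg.\label{E:lower}
\end{align}
\end{proposition}

\begin{proof}
Let $k=\tau^{-1/2}$. For $\tau\leq t\leq2\tau$ we have
$$
P_th(z)\lesssim(1+k|z-x|)^dMh(x)\lesssim e^{k|z-x|}Mh(x).
$$
Hence, by \eqref{E:Hunt} and Lemma~\ref{L:tails},
$$
E_\tau P_\tau h(x)=\E_x\bigl[P_{2\tau-\zeta}h(X_\zeta);\ \zeta<\tau\bigr]\lesssim Mh(x)\,\E_xe^{-\zeta/\tau}.
$$
Since $\sum_\tau\tau^{-a}e^{-\zeta/\tau}\sim\zeta^{-a}$, this proves \eqref{E:upper}.

Now let $u=L^{-a}g$. Writing $t^{-1-a}$ as a multiple of $\int_0^\infty k^{2a+1}e^{-k^2t}\,dk$ and using \eqref{E:Hunt}, we find
$$
D_au(x)=C\int_0^\infty k^{2a+2}\,\E_x\bigl[e^{-k^2\zeta}\,G_k*u(X_\zeta)\bigr]\,\frac{dk}k.
$$
If $\frac12\leq k^2\tau\leq1$, then \eqref{E:Bessel} gives $G_k(z-y)\gtrsim\tau e^{-2k|z-x|}P_\tau(x,y)$. By Lemma~\ref{L:tails} with $2k$ in place of $k$, the expectation above is therefore
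$$
\gtrsim\tau P_\tau u(x)\,\psi_{6k}(x)\gtrsim\tau P_\tau u(x)\,\PP_x(\zeta\leq\tau).
$$
Thus, with $\pi_\tau(x)=\PP_x(\tau/2<\zeta\leq\tau)$,
$$
D_au\gtrsim\sum_\tau\tau^{-a}\pi_\tau P_\tau u.
$$
On the other hand, $(t-\tau)^{a-1}\geq t^{a-1}$ for $t>\tau$, so
$$
u\leq Q_\tau u+\frac1{\Gamma(a)}\int_0^\tau t^{a-1}Q_tg\,dt\leq P_\tau u+C\tau^aMg.
$$
Multiply by $\tau^{-a}\pi_\tau$ and sum. As $\sum\tau^{-a}\pi_\tau\sim W_s$ and $\sum\pi_\tau\leq1$, we obtain \eqref{E:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:open}(i) and (ii)]
For $u\in\D_p$,
\begin{align*}
P_\tau(1-P_\tau)u&=P_\tau(1-Q_\tau)u-P_\tau E_\tau u,\\
Q_\tau(1-Q_\tau)u&=Q_\tau(1-P_\tau)u+Q_\tau E_\tau u.
\end{align*}
Multiply by $\tau^{-a}$ and take $L^p(\ell^2)$ norms. By \eqref{E:sq} with $j=1$, the left sides give $\|H^au\|_p$ and $\|L^au\|_p$. Both $P_\tau$ and $Q_\tau$ are dominated by $M$. So by the Fefferman--Stein inequality and \eqref{E:sq} with $j=0$, the first terms on the right are controlled by $\|L^au\|_p$ and $\|H^au\|_p$, respectively. The last terms contribute at most
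$$
\Bigl\|\sum_\tau\tau^{-a}P_\tau E_\tau|u|\Bigr\|_p\lesssim\|W_su\|_p,
$$
by \eqref{E:upper} and duality. This proves (i).

By (i), the Hardy inequality for $L$ implies \eqref{R}. Conversely, assume \eqref{R} and let $g\geq0$. Lemma~\ref{L:basic} gives $\|D_au_n\|_p\lesssim\|g\|_p$, and so $\|D_aL^{-a}g\|_p\lesssim\|g\|_p$ by monotone convergence. The Hardy inequality now follows from \eqref{E:lower} and Lemma~\ref{L:basic}(a).

Finally, suppose these equivalent conditions hold. Then \eqref{E} implies $\|W_sf\|_p\lesssim\|L^af\|_p\lesssim\|H^af\|_p$, and the converse follows from (i).
\end{proof}

\section{Riesz potentials and Hardy inequalities}\label{S:Hardy}

We first convert the conditions \eqref{E:sigma} and \eqref{E:kappa} into operator bounds.

\begin{lemma}\label{L:test}
Let $0\leq\phi\leq1$ and $m^p=\sup_xt^{-d/2}\int_{B(x,\sqrt t)}(\phi v_t)^p$. For $0<\eps<1$,
$$
\|\phi Q_{2t}\|_{p\to p}\lesssim_\eps m^{1-\eps}\quad\text{and}\quad m\lesssim_\eps\|\phi Q_t\|_{p\to p}^{1-\eps}.
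$$
\end{lemma}

\begin{proof}
By \eqref{E:kernel} and H\"older's inequality,
$$
\|\phi Q_{2t}g\|_p^p\lesssim\int(\phi v_t)^{p(1-\eps)}P_{2t/\eps}|g|^p=\int|g|^p\,P_{2t/\eps}\bigl[(\phi v_t)^{p(1-\eps)}\bigr]\lesssim m^{p(1-\eps)}\|g\|_p^p.
$$
Conversely, for $R\geq2$ we have $v_t\leq Q_t1_{B(x,R\sqrt t)}+Ce^{-cR^2}$ on $B(x,\sqrt t)$. Hence $m\lesssim R^{d/p}\|\phi Q_t\|_{p\to p}+e^{-cR^2}$, and we optimize in $R$.
\end{proof}

It follows that $\sigma_\Omega(p)$ and $\kappa(p)$ are the suprema of those $s\in[0,2]$ for which, respectively,
\begin{alignat}{2}
\|(1-v_\tau)Q_t\|_{p\to p}&\lesssim(\tau/t)^{s/2}&\quad&\text{for }0<\tau\leq t,\label{E:sigma2}\\
\|1_{\{\delta<\rho\}}Q_t\|_{p\to p}&\lesssim(\rho/\sqrt t)^s&\quad&\text{for }0<\rho\leq\sqrt t\leq1.\label{E:kappa2}
\end{alignat}

The next lemma passes from such single-scale bounds to a Hardy inequality. Its proof combines a semigroup version of Wolff's inequality \cite{HW} with Hedberg's pointwise interpolation \cite{Hed}.

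\begin{lemma}\label{L:Hardy}
Let $0<a<b$. Suppose the functions $0\leq\phi_\tau\leq1$ satisfy $\|\phi_\tau Q_t\|_{p\to p}\lesssim(\tau/t)^b$ for all $\tau\in2^\Z$ and $t>0$. Then
$$
\|wL^{-a}g\|_p\lesssim\|g\|_p,\quad\text{where}\quad w=\sum_\tau\tau^{-a}\phi_\tau.
$$
The same is true with $L+1$ and $e^{-t}Q_t$ in place of $L$ and $Q_t$.
\end{lemma}

\begin{proof}
The argument is identical for $L$ and $L+1$. Fix $\alpha\in(a,b)$. We claim that for $0\leq\mu\in L^q$,
\begin{equation}\label{E:Wolff}
\|L^{-\alpha}\mu\|_q^q\lesssim I:=\int_0^\infty\|t^\alpha Q_t\mu\|_q^q\,\frac{dt}t.
\end{equation}

Suppose $q\leq2$. The map $F\mapsto\int_0^\infty tLQ_tF_t\,\frac{dt}t$ is bounded from $L^r(\frac{dt}t;L^r)$ to $L^r$ for $r=1$, and for $r=2$ by the spectral theorem. Hence it is bounded for $r=q$. Taking $F_t=t^\alpha Q_t\mu$ on $[\frac1n,n]$ gives
$$
\Bigl\|\int_{1/n}^nt^\alpha LQ_{2t}\mu\,dt\Bigr\|_q^q\lesssim I.
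$$
Integrate by parts in $t$. The boundary terms obey $\|t^\alpha Q_{2t}\mu\|_q^q\lesssim I$, because $\|Q_t\mu\|_q$ is non-increasing. Letting $n\to\infty$ yields \eqref{E:Wolff}.

Suppose $q\geq2$, and let $U_t=\int_t^\infty r^\alpha Q_r\mu\,\frac{dr}r$. By H\"older's inequality,
$$
U_0^q=q\int_0^\infty t^\alpha Q_t\mu\;U_t^{q-1}\,\frac{dt}t\lesssim\iint_{t<r}t^\alpha Q_t\mu\,\Bigl(\frac rt\Bigr)^{\frac\alpha2}(r^\alpha Q_r\mu)^{q-1}\,\frac{dr}r\frac{dt}t.
$$
Jensen's inequality gives $(Q_r\mu)^{q-1}\leq Q_{r/2}[(Q_{r/2}\mu)^{q-1}]$. Therefore
$$
\langle Q_t\mu,(Q_r\mu)^{q-1}\rangle\leq\langle Q_{t+r/2}\mu,(Q_{r/2}\mu)^{q-1}\rangle\leq\|Q_{r/2}\mu\|_q^q.
$$
Integrating in $x$ and then in $t$ proves \eqref{E:Wolff}.

Apply \eqref{E:Wolff} to a finite sum $\mu=\sum\tau^{-\alpha}\phi_\tau h_\tau$ with $h_\tau\geq0$. By hypothesis and duality,
$$
\|t^\alpha Q_t\mu\|_q\lesssim\sum_\tau(t/\tau)^\alpha\min\{1,(\tau/t)^b\}\,\|h_\tau\|_q,
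$$
so Schur's test gives $\|L^{-\alpha}\mu\|_q^q\lesssim\sum\|h_\tau\|_q^q$. Dualizing again, for $g\geq0$ and $V=\sup_\tau\tau^{-\alpha}\phi_\tau$ we get
$$
\|VL^{-\alpha}g\|_p^p\leq\sum_\tau\|\tau^{-\alpha}\phi_\tau L^{-\alpha}g\|_p^p\lesssim\|g\|_p^p.
$$

Let $\theta=a/\alpha$. From $\phi_\tau\leq\min\{1,\tau^\alpha V\}$ we get $w\lesssim V^\theta$. Also $L^{-a}g\lesssim r^aMg+r^{a-\alpha}L^{-\alpha}g$ for every $r>0$. Optimizing in $r$, we find
$$
wL^{-a}g\lesssim(Mg)^{1-\theta}(VL^{-\alpha}g)^\theta,
$$
and H\"older's inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:open}(iii)]
If $s<\sigma_\Omega(p)$, then by \eqref{E:sigma2} Lemma~\ref{L:Hardy} applies to $\phi_\tau=1-v_\tau$. In this case $w\sim W_s$, so \eqref{R} follows from part (ii).

Conversely, $1-v_\tau\leq\tau^aW_s$ by Chebyshev's inequality. If \eqref{R} holds, then part (ii) and \eqref{E:moment} give \eqref{E:sigma2}, so $s\leq\sigma_\Omega(p)$.

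By \eqref{E:time}, $(1-v_\tau)Q_t$ has norm $O(\tau/t)$ on $L^1$. It is a contraction on $L^\infty$, so interpolation gives $\sigma_\Omega(p)\geq\frac2p$. Sharpness is shown at the end of Section~\ref{S:counter}.
\end{proof}

\section{Decay near the obstacle}\label{S:decay}

From now on $K$ is a thick obstacle. Comparing $\zeta$ with the exit time from $B(x,\delta(x))$, and using the definition of thickness, we see that
\begin{equation}\label{E:W}
W_s\lesssim\delta^{-s}\ \text{ in }\Omega\quad\text{and}\quad W_s\gtrsim\delta^{-s}\ \text{ where }0<\delta\leq1.
\end{equation}

\begin{lemma}\label{L:decay}
Let $\Phi_r=\|1_{\{\delta<\rho\}}Q_t\|_{r\to r}$ and $\lambda=\rho/\sqrt t$, where $0<\rho\leq\sqrt t\leq1$. Then $\Phi_1\lesssim\lambda^2$, and $\Phi_\infty\lesssim\lambda^\gamma$ for some $\gamma\in(0,1)$. If $K$ is $C^1$, any $\gamma<1$ is allowed. If $K$ is Lipschitz, then $\Phi_2\lesssim\lambda^{3/2}$.
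\end{lemma}

\begin{proof}
By thickness, $1_{\{\delta<\rho\}}\lesssim1-v_{\rho^2}$ in $\Omega$. So the bound on $\Phi_1=\|Q_t1_{\{\delta<\rho\}}\|_\infty$ follows from \eqref{E:time}.

Let $z\in\partial K$ and $r\leq1$. By thickness, a path starting in $\overline{B(z,r)}$ hits $K$ before leaving $B(z,Cr)$ with probability bounded below, provided $C$ is large. Iterating, we find $\gamma_0,r_0\in(0,1]$ such that
\begin{equation}\label{E:escape}
\PP_x\bigl(X\text{ leaves $B(z,r)$ before time }\zeta\bigr)\lesssim(|x-z|/r)^{\gamma_0}\quad\text{for }r\leq r_0.
\end{equation}
If $K$ is $C^1$, it contains a truncated circular cone with vertex $z$, of uniform radius $r_0$ and with half-aperture as close to $\frac\pi2$ as we wish. The complement of a slightly narrower cone carries a positive harmonic function, homogeneous about $z$ of degree $\gamma_0$ close to $1$. This function is comparable to $|x-z|^{\gamma_0}$ on $\Omega\cap B(z,r_0)$. Optional stopping then gives \eqref{E:escape} with this $\gamma_0$.

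A path stays in $B(z,r)$ up to time $t$ with probability $O(e^{-ct/r^2})$. For $\delta(x)<\rho$, take $z$ nearest to $x$ and $r=r_0\lambda^\eps\sqrt t$. We obtain $v_t(x)\lesssim\lambda^{\gamma_0(1-\eps)}$, which is the bound on $\Phi_\infty$.

For $\Phi_2$ we use the translation argument of Savar\'e \cite{Sa}. Patching together the graph directions of $\partial K$ produces a vector field $Y\in C_c^\infty$ with the following property: for small $\eps$, the diffeomorphism $x\mapsto x+\eps Y(x)$ maps $\{\delta\leq c\eps\}$ into $K$. Let $u=Q_tg$ with $g$ real and $\|g\|_2=1$, and put $u_\eps(x)=u(x+\eps Y(x))$. Then $u_\eps\in H^1_0(\Omega)$ vanishes on $\{\delta\leq c\eps\}$. Moreover,
$$
\|\nabla u_\eps\|_2^2\leq(1+C\eps)\|\nabla u\|_2^2\quad\text{and}\quad\|u_\eps-u\|_2\lesssim\eps\|\nabla u\|_2.
$$
Since $\|\nabla u\|_2\lesssim t^{-1/2}$ and $\|Lu\|_2\lesssim t^{-1}$,
$$
\int_{\delta<c\eps}|\nabla u|^2\leq\|\nabla(u_\eps-u)\|_2^2=\|\nabla u_\eps\|_2^2-\|\nabla u\|_2^2-2\langle Lu,u_\eps-u\rangle\lesssim\eps t^{-3/2}.
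$$
The function $u$ vanishes on a fixed proportion of each ball $B(z,2\rho)$, $z\in\partial K$. So Poincar\'e's inequality gives
$$
\int_{\delta<\rho}|u|^2\lesssim\rho^2\int_{\delta<3\rho}|\nabla u|^2\lesssim\lambda^3
$$
for small $\rho$. For $\rho\sim1$ the bound is trivial.
\end{proof}

The Riesz--Thorin theorem and \eqref{E:kappa2} now give the following.

\begin{corollary}\label{C:kappa}
For every thick obstacle, $\kappa(p)>\frac2p$. For a Lipschitz obstacle, $\kappa(p)>\frac3p$ if $p>2$, and $\kappa(p)\geq1+\frac1p$ if $p\leq2$ or $K$ is $C^1$.
\end{corollary}

\section{Equivalence of Sobolev spaces}\label{S:equiv}

\begin{lemma}\label{L:HardyL}
If $s<\kappa(p)$, then $\|\delta^{-s}(1+L)^{-a}g\|_p\lesssim\|g\|_p$. If in addition $s<\frac dp$, then $\|\delta^{-s}L^{-a}g\|_p\lesssim\|g\|_p$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{L:Hardy} with $\phi_\tau=1_{\{\delta^2<\tau\}}$, for which $w\sim\delta^{-s}$. Let $s<2b<\kappa(p)$. Then $\|\phi_\tau Q_t\|_{p\to p}\lesssim(\tau/t)^b$ for $t\leq1$. For $t\geq1$ we get $\|\phi_\tau Q_t\|_{p\to p}\leq\|\phi_\tau Q_1\|_{p\to p}\lesssim\tau^b$. This verifies the hypothesis for $e^{-t}Q_t$, and for $Q_t$ when $t\leq2$.

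Suppose also that $2b<\frac dp$, and let $t\geq2$. Then
$$
|Q_tg|\leq v_1\|Q_{t-1}g\|_\infty\lesssim v_1\,t^{-\frac d{2p}}\|g\|_p.
$$
We have $\|\phi_\tau v_1\|_p\lesssim\tau^b$ for $\tau\leq1$ by \eqref{E:kappa}, and $\|\phi_\tau v_1\|_p\lesssim\tau^{d/(2p)}$ for $\tau\geq1$. Hence $\|\phi_\tau Q_t\|_{p\to p}\lesssim(\tau/t)^b$ for all $\tau\leq t$. For $\tau>t$ this is trivial.
\end{proof}

At the planar endpoint the weight $W_s$ gains a logarithm over $\delta^{-s}$, and this is exactly what is needed.

\begin{lemma}[The planar endpoint]\label{L:plane}
If $d=2$ and $s=\frac2p$, then $\|W_sL^{-a}g\|_p\lesssim\|g\|_p$.
\end{lemma}

\begin{proof}
We begin with two estimates:
\begin{equation}\label{E:logs}
W_s(x)\lesssim\frac{|x|^{-s}}{\log|x|}\ \text{ for }|x|\geq2,\qquad v_t(x)\lesssim\frac{\log(e+|x|)}{\log(e+t)}.
\end{equation}
Comparison with the unit disc gives $\psi_k(x)\leq G_k(x)/G_k(e_1)$ for $|x|\geq2$. This ratio is $O(e^{-k|x|/2})$ for $k\geq1$. For $k\leq1$ and $r=k|x|$ it is
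$$
\lesssim\frac{G_1(re_1)}{\log(e|x|/r)}\lesssim\frac{G_1(re_1)(1+\log^+r)}{\log|x|}.
$$
Since $W_s=C\int_0^\infty k^s\psi_k\,\frac{dk}k$, the first estimate follows.

As $K$ is not polar, it carries a probability measure $\nu$ whose logarithmic potential is bounded above. For $k=t^{-1/2}\leq1$, the function $U=2\pi G_k*\nu$ satisfies
$$
\log\tfrac1k-\log(1+|x|)-C\leq U(x)\leq\log\tfrac1k+C,
$$
and $\Delta U=k^2U$ in $\Omega$. Optional stopping gives $U\leq(\log\frac1k+C)\psi_k$ in $\Omega$. Since $v_t\leq2(1-\psi_k)$, the second estimate follows.

Now let $g\geq0$ with $\|g\|_p=1$. We have
$$
L^{-a}g\lesssim(1+L)^{-a}g+u,\quad\text{where}\quad u=\int_4^\infty t^{1/p}Q_tg\,\frac{dt}t.
$$
The first term is handled by \eqref{E:W}, Corollary~\ref{C:kappa}, and Lemma~\ref{L:HardyL}. For the second, put $F(t)=t^{1/p}\inf_{|z|^2=t}Mg(z)$. In polar coordinates, $\int F^p\frac{dt}t\lesssim\|Mg\|_p^p\lesssim1$. Fix a small $\eps\in(0,\frac1p)$. By \eqref{E:kernel},
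\begin{equation}\label{E:F}
t^{1/p}Q_tg(x)\lesssim v_{t/2}(x)^{1-\eps}F(t)\quad\text{for }t\geq|x|^2.
\end{equation}

Suppose $|x|\geq2$ and write $\xi=\log|x|^2$. For $t\leq|x|^2$ we use $Q_tg\leq Mg$; otherwise we use \eqref{E:F}. With \eqref{E:logs}, this gives
$$
W_s(x)u(x)\lesssim Mg(x)+|x|^{-\frac2p}\int_\xi^\infty\xi^{-\eps}\eta^{\eps-1}F(e^\eta)\,d\eta.
$$
The integral operator here is bounded on $L^p(0,\infty)$ by Hardy's inequality, because $\eps<\frac1p$. Radial integration turns $|x|^{-2}dx$ into $\pi\,d\xi$. Thus $\|W_su\|_{L^p(|x|\geq2)}\lesssim1$.

Suppose $|x|\leq2$ and $t\geq4$. By \eqref{E:logs} and H\"older's inequality,
$$
v_{t/2}(x)=Q_1v_{t/2-1}(x)\lesssim\frac{Q_1[\log(e+|\cdot|)](x)}{\log t}\lesssim\frac{v_1(x)^{1-\eps}}{\log t}.
$$
As $(1-\eps)q>1$, \eqref{E:F} yields $u(x)\lesssim v_1(x)^\theta$ with $\theta=(1-\eps)^2$. Choose $s_1\in(s,\kappa(p))$, and take $\eps$ so small that $\theta s_1>s$. By \eqref{E:kappa} and H\"older's inequality, $\|v_1^\theta\|_{L^p(\delta<\rho)}\lesssim\rho^{\theta s_1}$ for $\rho\leq1$. Summing over dyadic $\rho$ shows that $\|\delta^{-s}u\|_{L^p(|x|\leq2)}\lesssim1$.
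\end{proof}

The next lemma is a fractional form of the pointwise Hardy inequality of \cite{Haj}.

\begin{lemma}\label{L:HardyH}
Let $K$ be solid and $f\in C_c^\infty(\Omega)$. Then $|f|\lesssim\delta^sM(H^af)$ on $\{\delta\leq1\}$. If $s<\frac dp$, then $\|\delta^{-s}f\|_p\lesssim\|H^af\|_p$.
\end{lemma}

\begin{proof}
Let $g=H^af$, $r=\delta(x)\in(0,1]$, and $B=B(x,2r)$. Split $f=\Gamma(a)^{-1}\int_0^\infty t^{a-1}P_tg\,dt$ at $t=r^2$ as $f_1+f_2$. Then
$$
|f_1(x)|+r^{-d}\int_B|f_1|+r^2\sup_B|\nabla^2f_2|\lesssim r^sMg(x).
$$
If $\ell$ is the first-order Taylor polynomial of $f_2$ at $x$, it follows that
$$
|f(x)-\ell(x)|+r^{-d}\int_B|f-\ell|\lesssim r^sMg(x).
$$
Now $f=0$ on $B\cap K$, and $|B\cap K|\gtrsim r^d$. Since $\ell$ is affine,
$$
|\ell(x)|\lesssim r^{-d}\int_{B\cap K}|\ell|\lesssim r^sMg(x).
$$
This proves the first claim. Where $\delta\geq1$ we have $\delta\gtrsim|x|$. So the second claim follows from the first and the classical inequality $\||x|^{-s}f\|_p\lesssim\|H^af\|_p$, valid for $s<\frac dp$.
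\end{proof}

\begin{proposition}\label{P:high}
If $K$ is Lipschitz and $1+\frac1p<s<2$, then $\|H^af\|_p\lesssim\|L^af\|_p$ for all $f\in C_c^\infty(\Omega)$.
\end{proposition}

\begin{proof}
Put $\alpha=1-a<\frac1{2q}$, $g=L^af\in\D_p$, and $\delta_*=\dist(\cdot,\partial K)$. For $\varphi\in C_c^\infty(\R^d)$, Lemma~\ref{L:basic}(b) gives
\begin{equation}\label{E:high}
\langle H^af,H^\alpha\varphi\rangle=\langle-\Delta f,\varphi\rangle=\langle L^\alpha g,\varphi\rangle=\langle g,H^\alpha\varphi\rangle+\langle D_\alpha g,\varphi\rangle.
\end{equation}
Let $x\in\Omega$. Since $X_\zeta\in\partial K$, \eqref{E:Hunt} shows that $E_t(x,y)\lesssim t^{-d/2}e^{-\delta_*(y)^2/8t}$. A geometric mean with $E_t\leq P_t$ gives $E_t(x,y)\lesssim e^{-\delta_*(y)^2/16t}P_{2t}(x,y)$. Therefore $|D_\alpha g|\lesssim\delta_*^{-2\alpha}Mg$ almost everywhere in $\R^d$.

Next, $|B(x,r)\cap\{\delta_*<\rho\}|\lesssim\rho r^{d-1}$ for $\rho\leq r$. So $\phi_\tau=1_{\{\delta_*^2<\tau\}}$ obeys
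$$
\|\phi_\tau P_t\|_{q\to q}^q\leq\|P_t\phi_\tau\|_\infty\lesssim(\tau/t)^{1/2}.
$$
Lemma~\ref{L:Hardy}, applied on $\R^d$ with exponent $q$, gives $\|\delta_*^{-2\alpha}\varphi\|_q\lesssim\|H^\alpha\varphi\|_q$. Thus \eqref{E:high} is $O(\|g\|_p\|H^\alpha\varphi\|_q)$. The claim follows because the functions $H^\alpha\varphi$ are dense in $L^q(\R^d)$.
\end{proof}

\begin{proof}[Proof of the positive assertions in Theorems~\ref{T:Lip} and~\ref{T:thick}]
By Theorem~\ref{T:open}(ii), \eqref{E:W}, and Lemma~\ref{L:HardyL}, \eqref{R} holds for $s<\min\{\kappa(p),\frac dp\}$. When $d=2$, Corollary~\ref{C:kappa} and Lemma~\ref{L:plane} show that it holds for all $s\leq\frac2p$.

We turn to \eqref{E:reverse}. If $s>\frac2p$, then $2-s<\frac2q$, so \eqref{E:reverse} follows from Theorem~\ref{T:open}(iii) and Lemma~\ref{L:basic}(c). If $d=2$ and $s=\frac2p$, then $2-s=\frac2q$, and the same duality applies by the previous paragraph. In all remaining cases $s<\frac dp$. There, for solid $K$, we use Theorem~\ref{T:open}(i), \eqref{E:W}, and Lemma~\ref{L:HardyH}.

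The positive parts of Theorem~\ref{T:Lip} now follow from Corollary~\ref{C:kappa} and Proposition~\ref{P:high}. Note that when $d=3$ and $p>2$, admissibility means $s<\frac3p$, and $\frac3p<\kappa(p)$.
\end{proof}

\section{Counterexamples}\label{S:counter}

For integers $j\leq0$, choose smooth cutoffs $\chi_j$ with $\chi_j=1$ on $\{\delta\leq2^{j-2}\}$, $\chi_j=0$ on $\{\delta\geq2^{j-1}\}$, and $|\nabla^m\chi_j|\lesssim2^{-jm}$. For $u\in\D_p$ put
$$
b_j=2^{-js}\|u\|_{L^p(\delta<2^j)}+2^{j(2-s)}\|Lu\|_p.
$$
By interior elliptic estimates, $(1-\chi_j)u$ lies in $W^{2,p}(\R^d)$. Being supported away from $K$, it is a $W^{2,p}$ limit of functions in $C_c^\infty(\Omega)$. Thus both it and $\chi_ju$ belong to $\D_p$. Interior gradient estimates on balls of radius $\sim2^j$ give $\|L(\chi_ju)\|_p\lesssim2^{j(s-2)}b_j$. Since $\|\chi_ju\|_p\lesssim2^{js}b_j$, we deduce from \eqref{E:moment} that
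\begin{equation}\label{E:cut}
\|L^a(\chi_ju)\|_p\lesssim b_j.
\end{equation}

\begin{proposition}\label{P:nec}
Let $s\leq\kappa(p)$ and suppose that
\begin{equation}\label{E:loc}
\|\delta^{-s}f\|_{L^p(\delta<1)}\lesssim\|L^af\|_p\quad\text{for all }f\in C_c^\infty(\Omega).
\end{equation}
Then $s<\kappa(p)$. Moreover, $s<\frac dp$ if $d\geq3$, and $s\leq\frac2p$ if $d=2$.
\end{proposition}

\begin{proof}
The first claim is proved by hole-filling. Let $u=Q_tg$ with $t\leq1$ and $\|g\|_p=1$. For $j<k\leq0$, apply \eqref{E:loc} to $(\chi_k-\chi_j)u$, as we may by approximation. By \eqref{E:cut},
$$
\|\delta^{-s}u\|_{L^p(2^j\leq\delta\leq2^{k-2})}\lesssim b_j+b_k.
$$
Summing geometric series, we find $C_0>1$, independent of $g,t,j,k$, with
$$
\Sigma_{j,k}:=\sum_{i=j}^kb_i^p\leq C_0(b_j^p+b_k^p).
$$
Suppose that $\Sigma_{j_0,k}>2C_0b_k^p$ for some $j_0$. Then for all $j<j_0$,
$$
\Sigma_{j,k}\leq2C_0b_j^p=2C_0(\Sigma_{j,k}-\Sigma_{j+1,k}),
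$$
so $\Sigma_{j,k}$ grows exponentially as $j\to-\infty$. This is impossible: since $s\leq\kappa(p)$, \eqref{E:kappa2} gives $b_j\lesssim_{t,\eps}2^{\eps|j|}$ for every $\eps>0$.

Hence $\Sigma_{-\infty,k}\leq2C_0b_k^p$ for every $k$, and so $\Sigma_{-\infty,k-1}\leq(1-\frac1{2C_0})\Sigma_{-\infty,k}$. It follows that $b_j\lesssim2^{-\eps_0(k-j)}b_k$ for $j\leq k$, with a fixed $\eps_0>0$. Choosing $2^k\sim\sqrt t$, we have $b_k\lesssim t^{-s/2}$. This gives \eqref{E:kappa2} with exponent $s+\eps_0$, so $s<\kappa(p)$.

Next we extend \eqref{E:loc} to $\D_p$. Any $u\in\D_p$ equals $\int_0^\infty e^{-t}Q_t(1+L)u\,dt$. By \eqref{E:kappa2}, $\|u\|_{L^p(\delta<\rho)}=O(\rho^{s_1})$ for $s<s_1<\kappa(p)$, so $b_j\to0$. Apply \eqref{E:loc} to $(1-\chi_j)u$, and use \eqref{E:cut} and Fatou's lemma.

Let $R=\max_K|x|$, and fix a closed ball $B_0\subset\{|x|>R\}\cap\{\delta<1\}$. By Lemma~\ref{L:basic}(a), $\int_{B_0}L^{-a}g\lesssim\|g\|_p$ for $g\geq0$. By duality, $w=L^{-a}1_{B_0}\in L^q$, and so
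\begin{equation}\label{E:little o}
\int_{|y|<r}w\,dy=o(r^{d/p})\quad\text{as }r\to\infty.
\end{equation}
For $|x|>R$ let $h(x)=1-(R/|x|)^{d-2}$ if $d\geq3$, and $h(x)=\log(|x|/R)$ if $d=2$. Set $h=0$ elsewhere. The Dirichlet heat semigroup of $\{|x|>R\}$ preserves $h$, so $Q_th\geq h$. Consequently $\langle Q_t1_{B_0},h\rangle\geq\int_{B_0}h>0$ for all $t$.

For large $t$, the Gaussian bound shows that half of this lower bound comes from $|y|<C\sqrt t$ if $d\geq3$, and from $|y|<\sqrt t\log t$ if $d=2$. Integrating over $t\in[T/2,T]$, we obtain
$$
\int_{|y|<C\sqrt T}w\gtrsim T^{s/2}\quad(d\geq3),\qquad\int_{|y|<\sqrt T\log T}w\gtrsim\frac{T^{s/2}}{\log T}\quad(d=2).
$$
Comparison with \eqref{E:little o} completes the proof.
\end{proof}

The thin cone used below is the standard source of counterexamples on Lipschitz domains; compare \cite{JK}.

\begin{proposition}\label{P:upper}
Every Lipschitz obstacle has $\kappa(p)\leq1+\frac1p$. If $d\geq4$ and $\eps>0$, there is a convex Lipschitz obstacle with $\kappa(p)\leq\frac3p+\eps$.
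\end{proposition}

\begin{proof}
Take a non-zero $g\geq0$ in $C_c^\infty(\{0<\delta<1\})$. By thickness, $\int Q_1g<\int g$. So $u=Q_tg$ satisfies $\int Lu>0$ for some $t\in(0,1)$. We also have $|\{0<\delta<\rho\}|\lesssim\rho$. Hence, as $j\to-\infty$,
$$
1\lesssim\int(1-\chi_j)Lu=\int u\,\Delta\chi_j\lesssim2^{-2j+j/q}\|u\|_{L^p(\delta<2^j)}.
$$
By \eqref{E:kappa2}, $\kappa(p)\leq2-\frac1q=1+\frac1p$.

Write $x=(x',x'')\in\R^3\times\R^{d-3}$, and let $\mathcal C\subset\R^3$ be a thin closed circular cone. Put $K=\{x'\in\mathcal C,\ |x'|\leq\frac12,\ |x''|\leq\frac12\}$. Let $h(x')$ be the positive homogeneous harmonic function on $\R^3\setminus\mathcal C$ vanishing on the boundary, extended by zero. Its degree $\gamma$ tends to $0$ with the aperture, because points are polar in the two-sphere.

As before, $Q_1h\geq h$. By Cauchy--Schwarz, $h^2\lesssim v_1$ on the unit ball. Integrating over the set where $x'\in-\mathcal C$, $\frac\rho2<|x'|<\rho$, and $|x''|<\frac12$ gives
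$$
\int_{B(0,1)\cap\{\delta<\rho\}}v_1^p\gtrsim\rho^{3+2\gamma p}
$$
for small $\rho$. Thus $\kappa(p)\leq\frac3p+2\gamma$.
\end{proof}

\begin{proof}[Proof of the negative assertions]
Suppose \eqref{R} holds outside a thick obstacle. By Theorem~\ref{T:open}(ii) and \eqref{E:W}, \eqref{E:loc} holds on all of $\D_p$. Applying it to $Q_tg$ gives \eqref{E:kappa2}, so $s\leq\kappa(p)$. Proposition~\ref{P:nec} now completes the proof of Theorem~\ref{T:thick}. Together with Proposition~\ref{P:upper}, this proves parts (i) and (ii) of Theorem~\ref{T:Lip}.

In the last sentence of Theorem~\ref{T:Lip}(iii) we have $\kappa(p)=1+\frac1p$. If \eqref{E} holds with $s\leq1+\frac1p$, then Lemma~\ref{L:HardyH} gives \eqref{E:loc}. By Proposition~\ref{P:nec}, $(s,p)$ is admissible.

Finally, Theorem~\ref{T:thick} shows that $\sigma_\Omega(p)=\frac2p$ outside a disc in $\R^2$. Taking the product of this domain with $\R^{d-2}$ changes neither $v_t$ nor the validity of \eqref{E:sigma}. So the bound in Theorem~\ref{T:open}(iii) is attained in every dimension.
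\end{proof}

The same argument shows that \eqref{E} fails at $s=\kappa(p)$ for every Lipschitz obstacle. When $d\geq4$ and $p>2$, Proposition~\ref{P:upper} provides convex obstacles for which this value is admissible. So in these dimensions the smoothness hypothesis of \cite{KVZ} cannot simply be deleted. We do not determine the validity of \eqref{E} in the interval $\kappa(p)<s\leq1+\frac1p$, which is empty for $C^1$ obstacles and for $p\leq2$.

\begin{thebibliography}{99}

\bibitem{ACDH} P. Auscher, T. Coulhon, X. T. Duong, and S. Hofmann, \emph{Riesz transform on manifolds and heat kernel regularity}, Ann. Sci. \'Ecole Norm. Sup. \textbf{37} (2004), 911--957.

\bibitem{DM} X. T. Duong and A. McIntosh, \emph{The $L^p$ boundedness of Riesz transforms associated with divergence form operators}, Proc. Centre Math. Appl. Austral. Nat. Univ. \textbf{37} (1999), 15--25.

\bibitem{DOS} X. T. Duong, E. M. Ouhabaz, and A. Sikora, \emph{Plancherel-type estimates and sharp spectral multipliers}, J. Funct. Anal. \textbf{196} (2002), 443--485.

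\bibitem{Dz} J. Dziuba\'nski, \emph{On dimension-free and potential-free estimates for Riesz transforms associated with Schr\"odinger operators}, arXiv:2412.19922.

\bibitem{DZ} J. Dziuba\'nski and J. Zienkiewicz, \emph{A characterization of Hardy spaces associated with certain Schr\"odinger operators}, arXiv:1310.2262.

\bibitem{Haj} P. Haj{\l}asz, \emph{Pointwise Hardy inequalities}, Proc. Amer. Math. Soc. \textbf{127} (1999), 417--423.

\bibitem{Hara} T. Hara, \emph{Capacitary Hardy inequalities, Dirichlet boundary conditions, and the limit as $p\downarrow1$}, arXiv:2611.20397.

\bibitem{HS} A. Hassell and A. Sikora, \emph{Riesz transforms in one dimension}, Indiana Univ. Math. J. \textbf{58} (2009), 823--852.

\bibitem{He} D. He, \emph{Stability of the Riesz-type inequalities under gluing}, arXiv:2609.21399.

\bibitem{Hed} L. I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. \textbf{36} (1972), 505--510.

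\bibitem{HW} L. I. Hedberg and T. H. Wolff, \emph{Thin sets in nonlinear potential theory}, Ann. Inst. Fourier \textbf{33} (1983), no.~4, 161--187.

\bibitem{JK} D. Jerison and C. E. Kenig, \emph{The inhomogeneous Dirichlet problem in Lipschitz domains}, J. Funct. Anal. \textbf{130} (1995), 161--219.

\bibitem{JL} R. Jiang and F. Lin, \emph{Riesz transform on exterior Lipschitz domains and applications}, Adv. Math. \textbf{453} (2024).

\bibitem{JSYZ} R. Jiang, T. Shen, S. Yang, and H. Zhang, \emph{Heat kernel estimates, fractional Riesz transforms and applications on exterior domains}, arXiv:2504.11857.

\bibitem{KVZ} R. Killip, M. Visan, and X. Zhang, \emph{Riesz transforms outside a convex obstacle}, Int. Math. Res. Not. (2016), 5875--5921; arXiv:1205.5784.

\bibitem{MN} R. Musina and A. I. Nazarov, \emph{On fractional Laplacians}, Comm. Partial Differential Equations \textbf{39} (2014), 1780--1790.

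\bibitem{Ou} E. M. Ouhabaz, \emph{Analysis of Heat Equations on Domains}, Princeton University Press, 2005.

\bibitem{PS} S. C. Port and C. J. Stone, \emph{Brownian Motion and Classical Potential Theory}, Academic Press, 1978.

\bibitem{Sa} G. Savar\'e, \emph{Regularity results for elliptic equations in Lipschitz domains}, J. Funct. Anal. \textbf{152} (1998), 176--201.

\end{thebibliography}

\end{document}
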